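\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\newcommand{\punct}[1]{\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fa{\mathfrak a}\def\ft{\mathfrak t}
\def\cC{\mathcal C}\def\cJ{\mathcal J}\def\cN{\mathcal N}
\def\cG{\mathcal G}\def\cB{\mathcal B}\def\cK{\mathcal K}
\def\bk{\mathbf k}\def\ba{\mathbf a}\def\bl{\mathbf l}\def\one{\mathbf 1}
\def\la{{\boldsymbol\lambda}}
\def\ov{\overline}\def\wh{\widehat}\def\wt{\widetilde}
\def\reg{\mathrm{reg}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\sm{\smallskip}

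\begin{document}

\begin{center}
\bf\Large The complex twin of the Heckman--Opdam transform\\
for arbitrary reduced root systems
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small For every reduced root system we construct the complex twin of the
Heckman--Opdam hypergeometric function. It is the single-valued joint eigenfunction
of the holomorphic and the antiholomorphic Heckman--Opdam operators on a complex torus.
We prove that it is the kernel of a unitary operator. The Plancherel density is
obtained from that of Harish-Chandra by replacing $\Gamma$ with the Gamma function of
the complex field. This answers questions of Neretin. The proof uses neither
integral representations nor the classification, and it applies to
$E_6$, $E_7$, $E_8$, $F_4$, $G_2$ as well as to the classical series.}

\section{Results of the paper}

Let $R$ be a reduced irreducible root system in a Euclidean space $\fa^*$, with simple
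roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Let $k=\{k_\alpha\}$ be a $W$-invariant
function on $R$. Put $\lambda_\alpha=2(\lambda,\alpha)/(\alpha,\alpha)$ and
$\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. Heckman and Opdam \cite{HO} attach a $W$-invariant
differential operator $D_p(k)$ on $\fa$ to each $W$-invariant polynomial $p$ on $\fa^*$.
These operators commute, and $p(\lambda)=(\lambda,\lambda)$ corresponds to
$$
\Delta+\sum_{\alpha>0}k_\alpha\coth(\alpha/2)\,\partial_\alpha+(\rho,\rho).
$$
The system $D_p(k)\Phi=p(\lambda)\Phi$ has the solution
$\Phi_\lambda(k;x)=e^{(\lambda-\rho)(x)}(1+\dots)$, where the bracket is a power series in
$z_i=e^{-\alpha_i(x)}$. Up to a constant factor, the hypergeometric function is
\begin{equation}
F_\lambda=\sum_{w\in W}c(w\lambda,k)\,\Phi_{w\lambda},\qquad
c(\lambda,k)=\prod_{\alpha>0}\frac{\Gamma(\lambda_\alpha)}{\Gamma(\lambda_\alpha+k_\alpha)}.
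\label{eq:real}
\end{equation}
For $k\ge0$, Opdam \cite{Opd} proved that $F_\lambda(x)$ is the kernel of a unitary operator
$$
L^2\Bigl(\fa/W,\ \prod_{\alpha>0}|e^{\alpha/2}-e^{-\alpha/2}|^{2k_\alpha}dx\Bigr)\to
L^2\bigl(i\fa^*/W,\ |c(\lambda,k)|^{-2}d\lambda\bigr).
$$
Neretin \cite{Ner} asked whether these functions and this transform have twins over $\C$,
in the sense in which the Dotsenko--Fateev integral is a twin of the Selberg integral.
He also asked whether such twins describe spherical distributions on complex symmetric spaces.

\punct{Some notation.}
As in \cite{Ner}, a symbol $\ba=a|a'$ is a pair of complex numbers with $a-a'\in\Z$. We write
$\one=1|1$, $(-1)^\ba=(-1)^{a-a'}$, $\lfloor\ba\rfloor=\frac12\Re(a+a')$.
The Gamma function of the complex field \cite{GGR} is
$$
\Gamma^\C(\ba)=i^{a-a'}\frac{\Gamma(a)}{\Gamma(1-a')}=i^{a'-a}\frac{\Gamma(a')}{\Gamma(1-a)}.
$$
It has simple poles where $a,a'$ are integers $\le0$, and simple zeros where they are integers $\ge1$.

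Let $Q\subset P$ be the root and weight lattices. We normalize the scalar product to be rational on $P$.
Put $\ft=\fa\otimes\C$ and
$$
T=\operatorname{Hom}(P,\C^\times)=\ft/2\pi iQ^\vee,\qquad
T^\reg=\{x\in T:\ e^{\alpha(x)}\ne1\text{ for all }\alpha\in R\}.
$$
Let $\fa_+$ be the open Weyl chamber and $\cC=\{x\in T:\Re x\in\fa_+\}$. Up to a null set,
$\cC$ is a fundamental domain for $W$. Let $Z\subset T$ be the finite subgroup on which
all $e^\alpha$ equal 1.

Our parameters are a $W$-invariant collection $\bk_\alpha=k_\alpha|k'_\alpha$ and a pair
$\la=\lambda|\lambda'$ of elements of $\ft^*$ with $\lambda-\lambda'\in P$. We put
$\la_\alpha=\lambda_\alpha|\lambda'_\alpha$, and $\la+\eta=(\lambda+\eta)|\lambda'$ for $\eta\in P$.
The \emph{space of parameters} $(\bk,\la)$ is a countable union of complex affine spaces.
On each of them $k-k'$ and $\lambda-\lambda'$ are fixed, and $(k,\lambda)$ are coordinates. Put
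$$
\delta(k;x)=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})^{k_\alpha},\quad
\delta^\bk(x)=\delta(k;x)\,\delta(k';\ov x),\quad
e^{\la}(x)=e^{\lambda(x)+\lambda'(\ov x)}.
$$
The last two functions are single-valued on $T^\reg$.

\punct{Hypergeometric functions of the complex field.}
We regard $D_p(k)$ as a holomorphic operator on $T^\reg$. Replacing $x$ by $\ov x$ in
$D_p(k')$ gives an antiholomorphic operator $\ov D_p(k')$. Consider the system
\begin{equation}
D_p(k)F=p(\lambda)F,\qquad \ov D_p(k')F=p(\lambda')F\qquad\text{for all }p,
\label{eq:system}
\end{equation}
and define for $x\in\cC$
\begin{equation}
F^\C_\la(x)=\sum_{w\in W}c^\C(w\la)\,\Phi_{w\lambda}(k;x)\,\Phi_{w\lambda'}(k';\ov x),\qquad
c^\C(\la)=\prod_{\alpha>0}\frac{\Gamma^\C(\la_\alpha)}{\Gamma^\C(\la_\alpha+\bk_\alpha)}.
\label{eq:F}
\end{equation}
Let $R_s$ be the set of short roots (all roots, if they have equal length). For $\eta\in R_s$
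we have $\eta_\alpha\in\{0,\pm1\}$ unless $\alpha=\pm\eta$. Put
$$
m(x)=\sum_{\eta\in R_s}(e^{\eta(x)}-1),\qquad
V_\eta(\lambda)=\prod_{\alpha\in R,\ \eta_\alpha>0}\ \prod_{j=0}^{\eta_\alpha-1}
\frac{\lambda_\alpha+j+k_\alpha}{\lambda_\alpha+j}.
$$

\begin{theorem}\label{th:1}
{\rm a)} The function $F^\C_\la$ extends to a $W$-invariant real analytic solution of
\eqref{eq:system} on $T^\reg$. It is meromorphic in $(\bk,\la)$. Its poles are at most simple
and lie on the hyperplanes
\begin{equation}
\la_\alpha+\bk_\alpha=a|b,\qquad \alpha\in R,\quad a,b=1,2,\dots
\label{eq:poles}
\end{equation}

{\rm b)} Suppose that $\lambda_\alpha\notin\Z$ and $\lambda_\alpha+k_\alpha\notin\Z$ for all
$\alpha\in R$, and that $w\lambda-\lambda\notin P$ for $w\ne1$. Then every $W$-invariant solution of
\eqref{eq:system} on $T^\reg$ is a multiple of $F^\C_\la$.

{\rm c)} The following difference equation holds:
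\begin{equation}
m\cdot F^\C_\la=\sum_{\eta\in R_s}V_\eta(\lambda)\bigl(F^\C_{\la+\eta}-F^\C_\la\bigr).
\label{eq:pieri}
\end{equation}
\end{theorem}

\punct{The Plancherel theorem.}
The unitary characters of $T$ are the functions $e^\la$ with
\begin{equation}
\la=\bigl(\tfrac\mu2+i\nu\bigr)\big|\bigl(-\tfrac\mu2+i\nu\bigr),\qquad \mu\in P,\quad\nu\in\fa^*.
\label{eq:unitary}
\end{equation}
Denote this set by $\wh T$; on it $\lambda'=-\ov\lambda$. Let $dx$ and $d\la$ be dual Haar measures on
$T$ and $\wh T$. An integral over $T/W$ or $\wh T/W$ means $|W|^{-1}$ times the integral over $T$ or $\wh T$.

\begin{theorem}\label{th:2}
Let each coupling $\bk_\alpha$ be of one of the two types
\begin{align*}
&{\rm(I)}\quad\ \bk_\alpha=k_\alpha|k_\alpha,&& 0<k_\alpha<1;\\
&{\rm(II)}\quad \bk_\alpha=\bigl(\tfrac{1+n}2+is\bigr)\big|\bigl(\tfrac{1-n}2+is\bigr),&& n\in\Z,\ s\in\R.
\end{align*}
Then the transform
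$$
\wh f(\la)=\int_{T/W}f(x)\,\ov{F^\C_\la(x)}\ |\delta^\bk(x)|^2\,dx,\qquad f\in C_c^\infty(T^\reg)^W,
$$
extends to a unitary operator from $L^2\bigl(T/W,|\delta^\bk|^2dx\bigr)$ onto
$L^2\bigl(\wh T/W,|c^\C(\la)|^{-2}d\la\bigr)$. The inverse operator is
$$
f(x)=\int_{\wh T/W}\wh f(\la)\,F^\C_\la(x)\,\frac{d\la}{|c^\C(\la)|^2}
\qquad\text{\rm(convergence in $L^2$)}.
$$
\end{theorem}

The weight on $T$ is $\prod_{\alpha>0}|e^{\alpha/2}-e^{-\alpha/2}|^{4\lfloor\bk_\alpha\rfloor}$, as in the
Dotsenko--Fateev integral. The Plancherel density is
$$
|c^\C(\la)|^{-2}=\prod_{\alpha>0}|\lambda_\alpha|^2\cdot
\prod_{\alpha>0,\ \bk_\alpha\text{ of type (I)}}
\Bigl|\frac{\Gamma(k_\alpha+\lambda_\alpha)}{\Gamma(1-k_\alpha+\lambda_\alpha)}\Bigr|^2 .
$$
The two expressions for $\Gamma^\C$ show that it is $W$-invariant. If all couplings are of type (II),
it does not depend on them.

\begin{corollary}\label{cor:normal}
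For such $\bk$, the operators $D_p(k)$ and $\ov D_p(k')$ on $C_c^\infty(T^\reg)^W$ have
normal extensions whose spectral projections commute. The transform carries these extensions to the
multiplications by $p(\lambda)$ and $p(\lambda')$. The joint spectrum is simple.
\end{corollary}

{\sc Remarks.} a) The holomorphic and antiholomorphic Laplacians are formally adjoint exactly when
$k_\alpha(k_\alpha-1)=\ov{k'_\alpha(k'_\alpha-1)}$. Apart from (I) and (II), the only solutions are real
$k_\alpha=k'_\alpha\notin(0,1)$. We do not treat these couplings in Theorem \ref{th:2}, nor the
nonreduced system $BC_n$.

b) The results pass at once to products, and to quotients by finite central subgroups.
In particular they apply to the torus $(\C^\times)^n$ with $R=A_{n-1}$, where \eqref{eq:system}
consists of the two families of Sekiguchi operators of \cite{Ner}.
\hfill$\boxtimes$

\punct{Spherical distributions.}
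Let $G$ be a simply connected complex semisimple group and $G^\theta$ the fixed subgroup of a holomorphic
involution. Suppose that the restricted root system $\Sigma$ is reduced and irreducible, with multiplicities
$m_\alpha$. Take $R=2\Sigma$ and $k_{2\alpha}=k'_{2\alpha}=m_\alpha/2$. The orbit of a maximal $\theta$-split torus
through the base point of $G/G^\theta$ is $T$. The map $G^\theta\times T^\reg\to G/G^\theta$ is a submersion with dense
image, and the radial parts of the holomorphic invariant differential operators are the $D_p(k)$,
see \cite[Part I, Ch.~5]{HS}. A \emph{spherical distribution} is a $G^\theta$-invariant eigendistribution of all
holomorphic and antiholomorphic invariant operators. It restricts to a $W$-invariant solution of the elliptic
system \eqref{eq:system}, so Theorem \ref{th:1}.b gives the following.

\begin{corollary}
For $\la$ as in Theorem {\rm\ref{th:1}.b}, a spherical distribution with eigenvalues $p(\lambda)$, $p(\lambda')$
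coincides on the regular set with a multiple of $F^\C_\la$.
\end{corollary}

The three series in Neretin's question correspond to $R=A_{n-1}$ and $k=\frac12,1,2$.
We make no claim about the behavior of the distributions on the singular set.

\punct{Earlier work and the method.}
Hypergeometric functions of the complex field were introduced by Gelfand, Graev, and Retakh \cite{GGR}.
The published Plancherel theorems that we know for families of such functions concern rank one. The closest is that of
Molchanov and Neretin \cite{MN}, for the Gauss function $_2F_1^\C$; see also Ismagilov \cite{Ism}.
Belousov, Sarkissian, and Spiridonov \cite{BSS} studied the wave functions of the two-particle complex
Ruijsenaars model, their duality, and their symmetry in the coupling. The general problem of extending
holomorphic and antiholomorphic Hamiltonians to commuting normal operators was put forward by
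Etingof, Frenkel, and Kazhdan \cite{EFK}. In type $A$, integral representations give access to many
particles: see \cite{Ner} and, for the hyperbolic model, \cite{BDKK}. We know no such
representations for the exceptional root systems.

Forming a monodromy invariant bilinear combination of solutions, as in \eqref{eq:F}, is the method of Dotsenko and
Fateev \cite{DF}. The first order system in \ref{ss:kz} is due to Cherednik \cite{Che1} and Matsuo \cite{Mat}.
The computation of norms by time evolution is a standard device of scattering theory. In the real case,
Cherednik \cite{Che2} used difference operators in the inversion problem, and the idea of proving that
the composition of the two transforms is local appears in \cite{Opd}.

Two difficulties are specific to the complex case. First, $F^\C_\la$ is singular along the discriminant. We control it on
all strata at once by comparing the first order systems for $k$ and $1-k$ (Lemma \ref{l:main}).
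Second, the spectrum has a lattice component, and we have no polynomial bounds for large $\la$ at the outset.
We therefore prove orthogonality first, and use the resulting $L^2$-bounds to justify a contour shift in the
difference equation (Lemma \ref{l:commute}).

\section{Construction of the functions}

\punct{Known facts.}
We use the following results; for (A)--(C) see \cite{HO} and \cite[Part I, Ch.~4]{HS}.

(A) The local holomorphic solutions of $D_p(k)\Phi=p(\lambda)\Phi$ on $T^\reg$ form a space of dimension $|W|$.
The series $\Phi_\lambda$ converges for $\Re x\in\fa_+$. It is meromorphic in $(k,\lambda)$, with at most simple
poles on the hyperplanes $\lambda_\alpha=1,2,\dots$, $\alpha>0$.

(B) Let $\alpha$ be a simple root and let no $\lambda_\beta$ be an integer. Then
$c(\lambda,k)\Phi_\lambda+c(s_\alpha\lambda,k)\Phi_{s_\alpha\lambda}$ extends holomorphically and
$s_\alpha$-invariantly across the interior of the wall $\alpha=0$ of $\fa_+$.

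(C) The sum $F_\lambda$ in \eqref{eq:real} is entire in $(k,\lambda)$.

(D) It satisfies $mF_\lambda=\sum_{\eta\in R_s}V_\eta(\lambda)(F_{\lambda+\eta}-F_\lambda)$,
see \cite{Cha}, \cite{DE}.

(E) The Cherednik operators
$$
Y_\xi=\partial_\xi+\sum_{\alpha>0}\frac{k_\alpha\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(\xi),\qquad\xi\in\ft,
$$
commute. Together with $W$ they generate the graded Hecke algebra $\mathbb H=\C[Y]\otimes\C[W]$.
A simple reflection fixing $\xi$ commutes with $Y_\xi$. For invariant $p$, the element $p(Y)$ is central and acts on
$W$-invariant functions as $D_p(k)$. See \cite{Che1}, \cite{Opd}.

\punct{Change of gauge.}\label{ss:gauge}
Put $\Psi_\lambda=\delta(k)\Phi_\lambda$, $H_p=\delta(k)D_p(k)\delta(k)^{-1}$, and
$$
\psi_\la=\delta^\bk F^\C_\la=\sum_w c^\C(w\la)\,\Psi_{w\lambda}(k;x)\,\Psi_{w\lambda'}(k';\ov x).
$$
The Laplacian becomes
$$
H=\Delta-\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)(\alpha,\alpha)}{4\sinh^2(\alpha/2)}.
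$$
So $\Psi_\lambda=e^\lambda\sum_{\beta\in Q_+}a_\beta e^{-\beta}$, where $a_0=1$ and
\begin{equation}
(\beta,\beta-2\lambda)\,a_\beta=\sum_{\alpha>0}k_\alpha(k_\alpha-1)(\alpha,\alpha)\sum_{j\ge1}j\,a_{\beta-j\alpha}.
\label{eq:rec}
\end{equation}
Suppose that a differential operator commutes with $H$ and that its coefficients are holomorphic at $z=0$.
By \eqref{eq:rec}, it multiplies $\Psi_\lambda$ by the polynomial in $\lambda$ given by its constant term, and so it is
determined by this term. This has two consequences. First, $\Psi_\lambda$ and $H_p$ \emph{do not change when $k_\alpha$ is replaced
by $1-k_\alpha$ on any $W$-orbit of roots}. Second, the transpose of $H_p$ is $H_{p^-}$, where
$p^-(\lambda)=p(-\lambda)$.

\punct{A first order system.}\label{ss:kz}
Let $M$ be the quotient of $\mathbb H$ by the left ideal generated by all $w-1$ and $p(Y)-p(\lambda)$.
It has dimension $|W|$. In the basis of harmonic polynomials, $\mathbb H$ acts by matrices that are polynomial
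in $(k,\lambda)$. We let elements of $\mathbb H$ act on $M^*$ by transposition.

Take a solution $\Phi$ on a small ball in $T^\reg$ and extend it $W$-invariantly to the translates of the ball.
Define $U(x)\in M^*$ by $\langle U(x),h\rangle=\delta(k;x)\,(h\Phi)(x)$. Then
$u=\delta(k)\Phi=\langle U,1\rangle$, and the formula for $Y_\xi$ gives
\begin{equation}
\partial_\xi U=\Bigl(\wh\xi+\sum_{\alpha>0}k_\alpha\,\partial_\xi\log(1-e^{-\alpha})\,s_\alpha\Bigr)U,\qquad
\wh\xi=Y_\xi+\sum_{\alpha>0}k_\alpha\alpha(\xi)s_\alpha.
\label{eq:kz}
\end{equation}
By (A), this system is integrable, and $u\mapsto U$ is a bijection between the spaces of solutions.
In particular, analytic continuation of solutions is holomorphic in the parameters.
Letting $z\to0$ in the solutions $\Psi_{w\lambda}$, we see that the matrices $\wh\xi$ commute and have the joint
eigenvalues $(w\lambda)(\xi)$. They are diagonalizable for regular $\lambda$. By (E), a simple reflection fixing $\xi$
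commutes with $\wh\xi$.

Locally, every solution of \eqref{eq:system} is a finite sum of products of a holomorphic and an antiholomorphic solution.

\punct{Proof of Theorem \ref{th:1}.a.}
Put
$$
E_\lambda=c(\lambda,k)\Psi_\lambda(k;x),\qquad E'_{\lambda'}=c(\lambda',k')\Psi_{\lambda'}(k';\ov x).
$$
By the reflection formula for $\Gamma$,
\begin{equation}
\psi_\la=\sum_w\sigma(w\lambda')E_{w\lambda}E'_{w\lambda'},\qquad
\sigma(\lambda')=\prod_{\alpha>0}i^{k'_\alpha-k_\alpha}\frac{\sin\pi\lambda'_\alpha}{\sin\pi(\lambda'_\alpha+k'_\alpha)}.
\label{eq:sigma}
\end{equation}

{\sc Step 1. Poles.} By (A), the poles of $\psi_\la$ on $\cC$ other than \eqref{eq:poles} can lie only on hyperplanes
$\lambda_\alpha=n\in\Z$. Consider a generic point of such a hyperplane in the space of parameters, and put
$\eps=\lambda_\alpha-n$. Each $E_{w\lambda}$ has at most a simple pole, whose residue is $e^{w\lambda}$ times a power series in $z$.
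By (C), the residues sum to zero. The exponents $w\lambda$ and $w'\lambda$ are congruent modulo $Q$ only for
$w'\in\{w,ws_\alpha\}$. Hence the residues of $E_{w\lambda}$ and $E_{ws_\alpha\lambda}$ are opposite, and the same holds for $E'$.

The function $\sigma(w\lambda')$ vanishes at $\eps=0$. Since $\sigma$ is $P$-periodic, the sum
$\sigma(w\lambda')+\sigma(ws_\alpha\lambda')$ is even in $\eps$ along the direction $\alpha$, so it is $O(\eps^2)$.
Therefore the sum of the terms $w$ and $ws_\alpha$ in \eqref{eq:sigma} is regular.

\sm

{\sc Step 2. Crossing a wall.} Fix a simple root $\alpha$. In this step write $s=s_\alpha$, $\bl=l|l'=\la_\alpha$,
$k=k_\alpha$, $k'=k'_\alpha$, and $c(l,k)=\Gamma(l)/\Gamma(l+k)$. Let $\mathsf M$ be the operator that continues a solution along the half-turn
$\alpha\mapsto e^{\pi i}\alpha$ around the wall and then composes it with $s$. Put
$$
u^k=c(l,k)\Psi_\lambda+c(-l,k)\Psi_{s\lambda}.
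$$
By (B) and \ref{ss:gauge},
\begin{equation}
\mathsf Mu^k=e^{\pi ik}u^k,\qquad \mathsf Mu^{1-k}=e^{\pi i(1-k)}u^{1-k}.
\label{eq:M}
\end{equation}
Let $v^{k'}$ be the analogous antiholomorphic solution. Both $u^kv^{k'}$ and $u^{1-k}v^{1-k'}$ are eigenvectors of
$\mathsf M$ with eigenvalue $(-1)^{\bk_\alpha}$. Consider $u^kv^{k'}-Bu^{1-k}v^{1-k'}$ with
$$
B=\frac{c(l,k)\,c(-l',k')}{c(l,1-k)\,c(-l',1-k')}
=(-1)^\bl\,\Gamma^\C(\one-\bk_\alpha+\bl)\,\Gamma^\C(\one-\bk_\alpha-\bl).
$$
The term $\Psi_\lambda\Psi_{s\lambda'}$ cancels. Since $B$ is even in $\bl$, so does $\Psi_{s\lambda}\Psi_{\lambda'}$.
The coefficient of $\Psi_\lambda\Psi_{\lambda'}$ is
$$
c(l,k)c(l',k')\Bigl(1-\frac{\sin\pi(k'-l')}{\sin\pi(k'+l')}\Bigr)
=2\cos\pi k'\cdot c(l,k)c(l',k')\frac{\sin\pi l'}{\sin\pi(l'+k')},
$$
and the coefficient of $\Psi_{s\lambda}\Psi_{s\lambda'}$ is obtained by changing the sign of $\bl$.
The product of the factors of $c^\C$ with roots other than $\alpha$ is $s$-invariant. So for generic parameters our combination is
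proportional to the sum of the terms $1$ and $s$ in \eqref{eq:sigma}. The same applies to each pair $w$, $sw$. Thus
\begin{equation}
\mathsf M\psi_\la=(-1)^{\bk_\alpha}\psi_\la.
\label{eq:glue}
\end{equation}
By continuity this holds at all parameters outside \eqref{eq:poles}.

\sm

{\sc Step 3. Gluing.} Extend $F^\C_\la$ from $\cC$ to $W\cC$ by invariance. The function $\delta^\bk$ also satisfies
\eqref{eq:glue}. So the extension is analytic across the part $\Re\alpha=0$, $0<\Im\alpha<2\pi$ of each wall of $\cC$.
The other parts of the wall in $T^\reg$ are translates of this one by $Z$, and these translations commute with $W$ and multiply
$F^\C_\la$ by constants. What remains of $T^\reg$ has real codimension 2. It does not disconnect small balls, so
a solution of our integrable system extends across it.
\hfill$\square$

\punct{Proof of Theorem \ref{th:1}.b and \ref{th:1}.c.}
Under the hypotheses of b), a single-valued solution on $\cC$, multiplied by $\delta^\bk$, has the form
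$\sum_w a_w\Psi_{w\lambda}\Psi_{w\lambda'}$. Subtracting a multiple of $\psi_\la$, we may assume $a_1=0$.

Let $s$ be a simple reflection. By \eq{eq:M}, the span of $\Psi_{w\lambda}$, $\Psi_{sw\lambda}$ is $\mathsf M$-invariant.
The determinant of the coefficients of $u^k$, $u^{1-k}$ is $-2\cos(\pi k)/l$. Hence the coefficient of $\Psi_{s\lambda}$ in
$\mathsf M\Psi_\lambda$ equals $-l\,c(-l,k)\,c(-l,1-k)$; by continuity this holds for all $k$. It is nonzero under our hypotheses.
So no $\Psi_{w\lambda}$ is an eigenvector of $\mathsf M$, and therefore no single product $\Psi_{w\lambda}\Psi_{w\lambda'}$ is one.
Since our solution satisfies \eqref{eq:glue}, $a_w=0$ implies $a_{sw}=0$. Thus all $a_w$ vanish.

For c), take $\lambda$ generic and separate in (D) the exponents that are distinct modulo $Q$. We get
$mE_{w\lambda}=\sum_\eta V_\eta(\lambda)(E_{w(\lambda+\eta)}-E_{w\lambda})$ for each $w$. It remains to multiply by
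$\sigma(w\lambda')E'_{w\lambda'}$ and sum.
\hfill$\square$

\section{Orthogonality}

From now on $\bk$ is as in Theorem \ref{th:2}. Multiplication by $\delta^\bk$ identifies $L^2(T/W,|\delta^\bk|^2dx)$ with
$L^2(\cC,dx)$. The poles \eqref{eq:poles} do not meet $\wh T$, since $\lfloor\bk_\alpha\rfloor<1$.

We have $\ov{k'_\alpha(k'_\alpha-1)}=k_\alpha(k_\alpha-1)$. So for $\la\in\wh T$ the functions $\ov{\psi_\la}$ and $\psi_{-\la}$
satisfy the same equations and transform in the same way under $W$. Theorem \ref{th:1}.b, applied for generic $\nu$, gives
\begin{equation}
\ov{\psi_\la/c^\C(\la)}=\psi_{-\la}/c^\C(-\la),\qquad\la\in\wh T.
\label{eq:conj}
\end{equation}

\punct{The main lemma.}
Put $d(x)=\min\bigl(1,\min_{\alpha\in R}|1-e^{\alpha(x)}|\bigr)$.

\begin{lemma}\label{l:main}
There is a $W$-invariant finite union $\cN\subset\fa^*$ of hyperplanes, containing the walls, with the following property.
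Let $\mu\in P$ and $\nu_0\notin\cN$. Then there are $C,\eps>0$ such that for $\la$ given by \eqref{eq:unitary}, with $\nu$ in a complex
neighborhood of $\nu_0$, and for all $x\in\ov\cC\cap T^\reg$,
$$
\psi_\la(x)=\sum_{w\in W}e^{w\la}(x)\,b_w(\nu,x),\qquad |b_w(\nu,x)|\le C\,d(x)^\eps,
$$
where the $b_w$ are holomorphic in $\nu$ and measurable in $x$.
\end{lemma}

{\sc Proof. Step 1.} The coordinates $z_i$ identify $T/Z$ with $(\C^\times)^r$ and map $\ov\cC$ into the closed unit polydisc.
Take a proper modification of $\C^r$ that is an isomorphism over $T^\reg/Z$ and on which the divisor of
$\prod z_i\prod_{\alpha>0}(1-e^{-\alpha})$ has normal crossings. The preimage of the polydisc is compact. So it suffices to work in one
small chart, with coordinates $y_1,\dots,y_r$, in which
$$
z_i=\text{unit}\cdot\prod_j y_j^{\alpha_i(\xi_j)},\qquad 1-e^{-\alpha}=\text{unit}\cdot\prod_jy_j^{n_{j\alpha}}.
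$$
Here $\xi_j\in\ov{\fa_+}$ and $n_{j\alpha}\ge0$. The system \eqref{eq:kz} becomes
$$
dU=\Bigl(\sum_jA_j\frac{dy_j}{y_j}+\text{a holomorphic form}\Bigr)U,\qquad
A_j=S_j-\wh\xi_j,\quad S_j=\sum_{\alpha>0}n_{j\alpha}k_\alpha s_\alpha.
$$

If $n_{j\alpha}>0$ for some $j$, then $e^{-\alpha}$ is a unit in the chart, so $\alpha(\xi_h)=0$ for all $h$. As $\xi_h$ is dominant,
$s_\alpha$ is a product of simple reflections fixing $\xi_h$, and so it commutes with $\wh\xi_h$. The $A_j$ commute by integrability.
Hence all $S_j$ and $\wh\xi_h$ commute.

The sets $R_{j,n}=\{\pm\alpha:n_{j\alpha}\ge n\}$, $n\ge1$, form a decreasing chain of root subsystems. For a $W$-orbit $o\subset R$, the sum of the
reflections of $R_{j,n}\cap o$ is central in the group algebra of the Weyl group of $R_{j,n}$. For fixed $j$ these sums therefore commute and are diagonalizable.
Their eigenvalues are rational algebraic integers. So the joint eigenvalues of the $A_j$ are values of linear forms
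\begin{equation}
\ell_j(k,\lambda)=\sum_o c_{jo}k_o-(w\lambda)(\xi_j),\qquad c_{jo}\in\Z,\quad|c_{jo}|\le\sum_\alpha n_{j\alpha},
\label{eq:forms}
\end{equation}
with the same $w$ for all $j$.

Let $N=|Z|$. Call $(k,\lambda)$ \emph{nonresonant} if no $\lambda_\alpha$ is an integer and if, for each $j$, distinct forms \eqref{eq:forms} take values that are
distinct modulo $\frac1N\Z$. This property is preserved by $k_o\mapsto1-k_o$ and by $(k,\lambda)\mapsto(k',\lambda')$.
In Steps 2 and 3 the couplings are arbitrary and the parameters are nonresonant.

\sm

{\sc Step 2.} The system has a fundamental matrix $G(y)\prod y_j^{A_j}$, where $G(0)=1$ and $G$ is holomorphic in $y$ and in the parameters, see \cite{YT}.
Thus each holomorphic solution is a sum
$$
u=\sum_\ell\ \prod_jy_j^{\ell_j(k,\lambda)}\cdot u_\ell(y),
$$
where the $u_\ell$ are holomorphic. We show that they vanish to certain orders.

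Fix $\ell$ and $j$. Put $\wt k_o=1-k_o$ if $c_{jo}<0$, and $\wt k_o=k_o$ otherwise. By \ref{ss:gauge}, $u$ is also a solution for $\wt k$, so it has a second
expansion, with exponents $\wt\ell(\wt k,\lambda)$. By nonresonance, the term with the same monodromy as the term $\ell$ has
$\wt c_{jo}=|c_{jo}|$. So the term $\ell$ equals $y_j^{e_j(k)-(w\lambda)(\xi_j)}$ times a function holomorphic in $y_j$, where
$$
e_j(k)=\sum_{o:\,c_{jo}>0}c_{jo}\,k_o+\sum_{o:\,c_{jo}<0}|c_{jo}|\,(1-k_o).
$$

Now suppose that all $c_{jo}$ vanish while some $n_{j\alpha}>0$. On the divisor $y_j=0$ the matrix $G$ commutes with $A_j$. So there the leading
vector $U_\ell$ of our term lies in the $\ell_j$-eigenspace of $A_j$, on which $S_j=0$. On the other hand,
$\langle S_jU_\ell,1\rangle=(\sum_\alpha n_{j\alpha}k_\alpha)\langle U_\ell,1\rangle$, and the scalar is nonzero by nonresonance.
Hence $u_\ell$ vanishes on the divisor. In this case we redefine $e_j(k)=1$.

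In all cases, if $0<\lfloor\bk_o\rfloor<1$ for all $o$, then
\begin{equation}
\Re\bigl(e_j(k)+e_j(k')\bigr)\ge0,\quad\text{with strict inequality if some }n_{j\alpha}>0.
\label{eq:positive}
\end{equation}

{\sc Step 3.} The function $\psi_\la$ is a combination of products of a holomorphic term $\ell$ and an antiholomorphic term $\ell'$. Its coefficients are holomorphic in
the parameters outside \eqref{eq:poles}. A loop around $y_j=0$ moves a point of $T$ by an element of $Z$, so it multiplies $\psi_\la$ by an $N$-th root of unity.
It multiplies the product by $\exp2\pi i\bigl(\ell_j(k,\lambda)-\ell'_j(k',\lambda')\bigr)$. By nonresonance, only products with $\ell=\ell'$ occur.
Such a product is
$$
e^{w\la}(x)\cdot\prod_jy_j^{e_j(k)}\,\ov y_j^{\,e_j(k')}\cdot(\text{a function holomorphic in }y,\ov y).
$$
Here $e_j(k)-e_j(k')$ is an integer. By \eqref{eq:positive}, the factor after $e^{w\la}$ is $O(d(x)^\eps)$, locally uniformly in the parameters.
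This proves the lemma at nonresonant parameters.

\sm

{\sc Step 4.} Let $\cN$ consist of the walls and the hyperplanes $(w\nu-w'\nu)(\xi_j)=0$, taken over all charts and all cases where this form is nonzero.
Let $\nu_0\notin\cN$, and move the couplings along a generic complex line $(k+\zeta v)|(k'+\zeta v)$. The resonant values of $\zeta$ form a discrete set.
Choose a small circle around $\zeta=0$ that avoids them. It also avoids them for $\nu$ near $\nu_0$. The function $\psi_\la$ is holomorphic in the disc,
so its value at $\zeta=0$ is its average over the circle. Averaging the decomposition of Step 3 completes the proof.
\hfill$\square$

\sm

Let $\la$ range in a compact subset of $\wh T$ on which $\nu\notin\cN$. Then on $T^\reg$
\begin{equation}
|\psi_\la|\le Cd^{\,\eps},\qquad|\nabla\psi_\la|\le Cd^{\,\eps-1}.
\label{eq:bounds}
\end{equation}
The first bound follows from the lemma and $W$-symmetry. For the second, rescale to unit size a ball around $x$ whose radius is a small multiple of $d(x)$.
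By (E), the rescaled equations $H_p\psi=p(\lambda)\psi$ have coefficients that are bounded together with their derivatives, uniformly in $x$.
They form an elliptic system, since the basic invariants have no common zero except the origin. So the interior elliptic estimate applies.

\punct{Wave packets.}
Let $\cG$ be the space of smooth $W$-invariant functions on $\wh T$ with compact support in $\{\nu\notin\cN\}$. It is dense in
$L^2(\wh T/W,|c^\C|^{-2}d\la)$. For $g\in\cG$ put
$$
\cJ g=\int_{\wh T/W}g(\la)\,\psi_\la\,|c^\C(\la)|^{-2}\,d\la.
$$
We have $e^{w\la}(x)=e^{i(w\mu)(\Im x)+2i(w\nu)(\Re x)}$, and the $\nu$-derivatives of $b_w$ are $O(d^{\,\eps})$ by Cauchy's inequalities.
Using a partition of unity in $\nu$ and integrating by parts, we get for every $n$
\begin{equation}
|\cJ g(x)|\le C_n\,d(x)^\eps\,(1+|\Re x|)^{-n}.
\label{eq:decay}
\end{equation}

\begin{lemma}\label{l:isometry}
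The map $\cJ$ extends to an isometry $L^2(\wh T/W,|c^\C|^{-2}d\la)\to L^2(\cC)$.
\end{lemma}

{\sc Proof. Step 1.} Let $u=\cJ g$ and $v=\ov{\cJ h}$, where $g,h\in\cG$. In orthonormal holomorphic coordinates,
$$
(Hu)v-u(Hv)=\sum_i\partial_iX_i,\qquad X_i=v\,\partial_iu-u\,\partial_iv.
$$
By \eqref{eq:bounds} and \eqref{eq:decay}, $X_i=O\bigl(d^{\,2\eps-1}(1+|\Re x|)^{-n}\bigr)$, and we may assume $\eps<1/2$.
Cut off at distance $t$ from the hypersurfaces $e^\alpha=1$, which have real codimension 2, and at $|\Re x|\sim1/t$.
The error is $O(t^{2\eps})$. So the integral of the left-hand side over $T$ is zero. By \eqref{eq:conj}, this says that
$$
\bigl\langle\cJ((\lambda,\lambda)g),\cJ h\bigr\rangle=\bigl\langle\cJ g,\cJ(\ov{(\lambda,\lambda)}\,h)\bigr\rangle.
$$
Put $E=\Re(\lambda,\lambda)=|\mu|^2/4-|\nu|^2$. It follows that $\langle\cJ(Eg),\cJ g\rangle$ is real for all $g\in\cG$. Hence the norm of
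$u_\tau=\cJ(e^{i\tau E}g)$ does not depend on $\tau\in\R$.

\sm

{\sc Step 2.} Let $\tau\to+\infty$, and identify $\fa$ with $\fa^*$. Choose a compact set $\cK\subset\fa_+$ whose interior contains every $\nu\in\fa_+$
that occurs in the support of $g$. The phases in $u_\tau$ are $2(w\nu)(\Re x)-\tau|\nu|^2$. For $\Re x\in\ov{\fa_+}\setminus\tau\cK$ their
$\nu$-gradients are at least $\mathrm{const}\cdot(\tau+|\Re x|)$. By Lemma \ref{l:main} and integration by parts, the $L^2$-norm of $u_\tau$
over this region tends to 0.

For $\Re x\in\tau\cK$ we have $\Psi_{w\lambda}=e^{w\lambda}(1+O(e^{-a\tau}))$ with $a>0$, and likewise for $\lambda'$. So, up to an exponentially small error, $u_\tau$ is the
ordinary Fourier integral
$$
\int_{\wh T}e^{i\tau E}\,g\,c^\C\,|c^\C|^{-2}\,e^\la(x)\,d\la.
$$
By the same integration by parts, the part of this integral with $\nu\notin\fa_+$ is negligible for $\Re x\in\tau\cK$, and the part with $\nu\in\fa_+$ is negligible on the rest
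of $T$. The Plancherel theorem for the group $T$ gives
$$
\|\cJ g\|^2=\lim_{\tau\to+\infty}\|u_\tau\|^2=\int_{\nu\in\fa_+}|g|^2|c^\C|^{-2}d\la=\int_{\wh T/W}|g|^2|c^\C|^{-2}d\la.
\eqno\square
$$

\section{Completeness}

\punct{The projection.}
The operator $K=\cJ\cJ^*$ is an orthogonal projection in $L^2(\cC)$. For a test function $f$ we have $\cJ^*f=\int_\cC f\,\ov{\psi_\la}\,dx$,
which is the transform of Theorem \ref{th:2} in the present gauge. So it remains to prove that $K=1$.

By \eqref{eq:conj} and \ref{ss:gauge},
\begin{equation}
\cJ^*H_pf=p(\lambda)\,\cJ^*f,
\label{eq:intertwine}
\end{equation}
and similarly for the antiholomorphic operators. In particular, Corollary \ref{cor:normal} will follow from Theorem \ref{th:2},
since the polynomials $p(\lambda)$ separate the $W$-orbits in $\wh T$.

For a function $A(x_1,x_2)$ and $f,h\in C_c^\infty(\cC)$, write $A[f,h]=\iint A(x_1,x_2)\,\ov{h(x_1)}\,f(x_2)\,dx_1dx_2$. By \eqref{eq:conj},
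$$
\langle Kf,h\rangle=\int_{\wh T/W}\Theta_\la[f,h]\,d\la,
$$
where
$$
\Theta_\la(x_1,x_2)=\varrho(\la)\,\psi_\la(x_1)\,\psi_{-\la}(x_2),\qquad
\varrho(\la)=\prod_{\alpha\in R}\frac{\Gamma^\C(\la_\alpha+\bk_\alpha)}{\Gamma^\C(\la_\alpha)}.
$$
Since $\cJ^*$ is bounded, \eqref{eq:intertwine} implies that
\begin{equation}
\int_{\wh T}(1+|\lambda|)^n\,\bigl|\Theta_\la[f,h]\bigr|\,d\la<\infty\qquad\text{for all }n,\,f,\,h.
\label{eq:L1}
\end{equation}

Say that a differential operator $B$ \emph{commutes with} $K$ if $BKf=KBf$ as distributions on $\cC$ for all $f\in C_c^\infty(\cC)$.
Such operators form an algebra, and by \eqref{eq:intertwine} it contains all $H_p$.

\punct{The contour shift.}

\begin{lemma}\label{l:commute}
Multiplication by $m$ commutes with $K$.
\end{lemma}

{\sc Proof. Step 1.} Apply \eqref{eq:pieri} to $\psi_\la$ and $\psi_{-\la}$, and use $V_\eta(-\lambda)=V_{-\eta}(\lambda)$. We get
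$$
\bigl(m(x_1)-m(x_2)\bigr)\Theta_\la=\sum_{\eta\in R_s}\Xi_\eta(\la),
$$
where
$$
\Xi_\eta(\la)=\varrho(\la)V_\eta(\lambda)\bigl(\psi_{\la+\eta}(x_1)\psi_{-\la}(x_2)-\psi_\la(x_1)\psi_{-(\la+\eta)}(x_2)\bigr).
$$
Put $\eta_\alpha^\pm=\max(\pm\eta_\alpha,0)$. The functional equation of $\Gamma$ gives
\begin{equation}
\varrho(\la)V_\eta(\lambda)=\prod_{\alpha\in R}
\frac{\Gamma^\C(\lambda_\alpha+\eta_\alpha^++k_\alpha\,|\,\lambda'_\alpha+k'_\alpha)}{\Gamma^\C(\lambda_\alpha+\eta_\alpha^+\,|\,\lambda'_\alpha)}
=\varrho(\la+\eta)V_{-\eta}(\lambda+\eta).
\label{eq:rhoV}
\end{equation}
Hence
\begin{equation}
\Xi_{-\eta}(\la+\eta)=-\Xi_\eta(\la).
\label{eq:odd}
\end{equation}
Let $C_\tau=\wh T-\frac\tau2(\eta|\eta)$. Then $C_0=\wh T$ and $C_1+\eta=\wh T$. We call the union of the $C_\tau$, $0\le\tau\le1$, the \emph{tube}.
On $C_\tau$ we have $\Re(\lambda+\lambda')=-\tau\eta$.

\sm

{\sc Step 2. The function $\Xi_\eta$ is holomorphic in a neighborhood of the tube of fixed width.}
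We determine its polar hyperplanes in the whole space of parameters, where they are all distinct.

We have $\Gamma^\C(\ba)\Gamma^\C(-\ba)=-(-1)^\ba/(aa')$. So the denominators in \eqref{eq:rhoV} contribute only a simple pole at $\lambda_\eta=-1$.
At a generic point of this hyperplane, $V_\eta$ is the only singular coefficient in \eqref{eq:pieri}, and therefore $\psi_{\la+\eta}=\psi_\la$ there.
Applying this to $-\la$ and $-\eta$ gives $\psi_{-(\la+\eta)}=\psi_{-\la}$. So the bracket in $\Xi_\eta$ vanishes and cancels the pole.

Now take a hyperplane $\la_\alpha+\bk_\alpha=a|b$ with $a,b\in\Z$. On it:
\begin{itemize}
\item $\varrho V_\eta$ has a pole if $a+\eta_\alpha^+\le0$ and $b\le0$, and a zero if $a+\eta^+_\alpha\ge1$ and $b\ge1$;
\item $\psi_{\pm\la}$ can have a simple pole only if $a,b\ge1$;
\item $\psi_{\pm(\la+\eta)}$ can have a simple pole only if $a+\eta_\alpha\ge1$ and $b\ge1$.
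\end{itemize}
If just one of the last two conditions holds, the zero of $\varrho V_\eta$ cancels the pole. Hence a pole of $\Xi_\eta$ requires
$a+b\le-\eta_\alpha^+$ or $a+b\ge2+\eta_\alpha^-$. On $C_\tau$ we would have $a+b=2\lfloor\bk_\alpha\rfloor-\tau\eta_\alpha$, and this number lies strictly between these bounds.

\sm

{\sc Step 3. A crude bound.} For $x_1,x_2$ in a compact subset of $\cC$, there is an integer $n$ such that
\begin{equation}
|\Xi_\eta(\la)|\le\exp C(1+|\lambda|)^n
\label{eq:crude}
\end{equation}
near the tube. Indeed, take $a_0\in\fa_+$ such that $\Re x-2a_0\in\fa_+$ on the compact set. Induction in \eqref{eq:rec} gives
$$
\sup_\beta|a_\beta|e^{-\beta(a_0)}\le\prod_{\beta\in Q_+\setminus0}\max\Bigl(1,\frac{C}{|(\beta,\beta-2\lambda)|}\Bigr).
$$
Only $O((1+|\lambda|)^r)$ of the factors differ from 1. Together with Stirling's formula, this gives
$$
\log|\Xi_\eta|\le C(1+|\lambda|)^n+\sum_q\log^+|q|^{-1}.
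$$
The sum is over $O((1+|\lambda|)^r)$ affine functions $q$ with gradients bounded below. The average of $\log^+|q|^{-1}$ over a sphere of fixed radius is uniformly bounded.
By Step 2, $\log|\Xi_\eta|$ is subharmonic, so averaging gives \eqref{eq:crude}, with $n\ge r$.

Put $\gamma_\eps(\la)=\exp\bigl(-\eps(-(\lambda,\lambda'))^n\bigr)$ for $0<\eps\le1$. In the tube, $-(\lambda,\lambda')=|\lambda|^2+O(1+|\lambda|)$.
So $\gamma_\eps(\la)$ and $\gamma_\eps(\la+\eta)$ are bounded there uniformly in $\eps$, tend to 1 as $\eps\to0$, and decrease faster than
\eqref{eq:crude} grows.

\sm

{\sc Step 4. For small $\tau>0$, the function $\Xi_\eta[f,h]$ is integrable on $C_\tau$.}
Let $\eta'$ range over $(R_s\cup\{0\})\setminus\{\eta\}$, and put
$$
P_\eta(\lambda)=\prod_{\eta'}\bigl((\lambda+\eta,\lambda+\eta)-(\lambda+\eta',\lambda+\eta')\bigr),\qquad
B=\prod_{\eta'}\bigl(H-(\lambda+\eta',\lambda+\eta')\bigr)\circ m.
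$$
The operator $B$ picks out one term of \eqref{eq:pieri}, so $P_\eta\Xi_\eta=(B_{x_1}-B_{x_2})\Theta_\la$. Its coefficients are polynomial in $\lambda$.
By \eqref{eq:L1}, $P_\eta\,\Xi_\eta[f,h]$ is integrable on $C_0$ with any polynomial weight. By \eqref{eq:odd}, the same holds for
$P_{-\eta}(\lambda+\eta)\,\Xi_\eta[f,h]$ on $C_1$.

Let $\Pi=P_\eta(\lambda)P_{-\eta}(\lambda+\eta)$. Consider the $L^1(\wh T)$-valued holomorphic function
$$
\tau\mapsto\bigl(\gamma_\eps\,\Pi\,\Xi_\eta[f,h]\bigr)\bigl(\la-\tfrac\tau2(\eta|\eta)\bigr),\qquad0\le\Re\tau\le1.
$$
Its norm depends only on $\Re\tau$, since $\Im\tau$ acts by a translation in $\nu$. By the three lines theorem and Fatou's lemma, $\Pi\,\Xi_\eta[f,h]$ is integrable on every $C_\tau$.

On $C_\tau$, the real part of each linear factor of $\Pi$ lies in $\frac1{N'}\Z+a\tau$ for a fixed integer $N'$. Here $a\ne0$, because
$(\eta,\eta-\eta')>0$ for $\eta'\ne\eta$. So for small $\tau>0$ the function $|\Pi|$ is bounded below on $C_\tau$, and the claim follows.

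\sm

{\sc Step 5.} By \eqref{eq:odd} and Cauchy's theorem,
$$
\int_{\wh T}(\Xi_\eta+\Xi_{-\eta})[f,h]\,\gamma_\eps\,d\la
=\int_{C_\tau}\Xi_\eta[f,h]\,\bigl(\gamma_\eps(\la)-\gamma_\eps(\la+\eta)\bigr)\,d\la.
$$
By Step 4 and dominated convergence, the right-hand side tends to 0 as $\eps\to0$. Summing over $\eta$ and using \eqref{eq:L1}, we get
$\int_{\wh T}\bigl((m(x_1)-m(x_2))\Theta_\la\bigr)[f,h]\,d\la=0$, as required.
\hfill$\square$

\punct{Locality.}
Let $\cB$ be the algebra of $W$-invariant Laurent polynomials on $T$ that commute with $K$. The distribution kernel of $K$ is supported in
$$
\mathcal Z=\{(x_1,x_2)\in T\times T:\ q(x_1)=q(x_2)\text{ for all }q\in\cB\}.
$$
Let $\Omega$ be the set of $x\in\cC$ at which $dm(x)\in\ft^*$ is regular. It is open. It has full measure, since the Hessian of $m$ at 0 is nondegenerate.

\begin{lemma}\label{l:local}
If $(x_1,x_2)\in\mathcal Z$ and $x_1,x_2\in\Omega$, then $x_1-x_2\in Z$.
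\end{lemma}

{\sc Proof.} For homogeneous $p$ of degree $n$, the principal symbol of $H_p$ is $p$. Take the $n$-fold commutator of $H_p$ with $m$, and also
the commutator with $m$ taken $n-1$ times and with $q\in\cB$ taken once. By Lemma \ref{l:commute},
$$
p(dm)\in\cB,\qquad \xi_p\,q\in\cB,\qquad\text{where }\xi_p(x)=dp(dm(x))\in\ft.
$$
By the first inclusion, $dm(x_1)=dm(x_3)$ for some $x_3=wx_2$. We have $(x_1,x_3)\in\mathcal Z$. Since $dm(x_1)$ is regular, the two values of $dm$ also agree at all nearby points of
$\mathcal Z$, and so do the two values of $\xi_p$. By the second inclusion, $\mathcal Z$ is invariant under the flows of $(\xi_p,\xi_p)$.
The vectors $\xi_p(x_1)$ span $\ft$. Therefore $(x_1+\xi,x_3+\xi)\in\mathcal Z$ for all small $\xi\in\ft$.

In particular $m(x_1+\xi)=m(x_3+\xi)$, and so $e^{\eta(x_1)}=e^{\eta(x_3)}$ for all short roots $\eta$. The short roots generate $Q$, hence $x_1-x_3\in Z$.
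Since $x_1$ and $x_2$ lie in the same chamber, $w=1$.
\hfill$\square$

\punct{Proof of Theorem \ref{th:2}.}
By Lemma \ref{l:local}, $1_AK1_{A'}=0$ for disjoint $Z$-invariant compact sets $A,A'\subset\Omega$. As $K$ is bounded and $\Omega$ has full measure, $K$ commutes with
the indicator function of every $Z$-invariant Borel subset of $\cC$.

For $\zeta\in Z$ we have $\psi_\la(x+\zeta)=e^{\mu(\zeta)}\psi_\la(x)$. So $K$ preserves the isotypic subspaces of $Z$ in $L^2(\cC)$, which are indexed by $P/Q$.
Let $u$ lie in one of them and let $Ku=0$. Choose a nonzero $g\in\cG$ supported on the corresponding class of $\mu$. All the functions $1_A\,\cJ g$, with $A$ a $Z$-invariant Borel set,
lie in the range of $K$, so they are orthogonal to $u$. Hence the $Z$-invariant function $u\,\ov{\cJ g}$ vanishes almost everywhere.
But $\cJ g$ is real analytic on the connected set $\cC$, and it is nonzero by Lemma \ref{l:isometry}. Therefore $u=0$.

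Thus $K=1$. The operator $\cJ$ is unitary, and its inverse is the transform $\cJ^*$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BDKK} N. Belousov, S. Derkachov, S. Kharchev, S. Khoroshkin,
{\it Baxter operators in Ruijsenaars hyperbolic system III. Orthogonality and completeness of wave functions.}
Ann. Henri Poincar\'e 25 (2024), 3297--3332.

\bibitem{BSS} N. M. Belousov, G. A. Sarkissian, V. P. Spiridonov,
{\it Complex rational Ruijsenaars model. The two-particle case.} arXiv:2508.12449.

\bibitem{Cha} O. A. Chalykh,
{\it Bispectrality for the quantum Ruijsenaars model and its integrable deformation.}
J. Math. Phys. 41 (2000), 5139--5167.

\bibitem{Che1} I. Cherednik,
{\it A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras.}
Invent. Math. 106 (1991), 411--431.

\bibitem{Che2} I. Cherednik,
{\it Inverse Harish-Chandra transform and difference operators.}
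Internat. Math. Res. Notices 1997, no. 15, 733--750.

\bibitem{DE} J. F. van Diejen, E. Emsiz,
{\it Difference equation for the Heckman--Opdam hypergeometric function and its confluent Whittaker limit.}
Adv. Math. 285 (2015), 1225--1240.

\bibitem{DF} Vl. S. Dotsenko, V. A. Fateev,
{\it Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\le1$.}
Nuclear Phys. B 251 (1985), 691--734.

\bibitem{EFK} P. Etingof, E. Frenkel, D. Kazhdan,
{\it An analytic version of the Langlands correspondence for complex curves.} arXiv:1908.09677.

\bibitem{GGR} I. M. Gelfand, M. I. Graev, V. S. Retakh,
{\it Hypergeometric functions over an arbitrary field.}
Russian Math. Surveys 59 (2004), 831--905.

\bibitem{HO} G. J. Heckman, E. M. Opdam,
{\it Root systems and hypergeometric functions I.} Compositio Math. 64 (1987), 329--352.

\bibitem{HS} G. Heckman, H. Schlichtkrull,
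{\it Harmonic analysis and special functions on symmetric spaces.} Academic Press, 1994.

\bibitem{Ism} R. S. Ismagilov,
{\it Racah operators for principal series of representations of the group $\mathrm{SL}(2,\C)$.}
Sb. Math. 198 (2007), 369--381.

\bibitem{Mat} A. Matsuo,
{\it Integrable connections related to zonal spherical functions.} Invent. Math. 110 (1992), 95--121.

\bibitem{MN} V. F. Molchanov, Yu. A. Neretin,
{\it A pair of commuting hypergeometric operators on the complex plane and bispectrality.}
J. Spectr. Theory 11 (2021), 509--586.

\bibitem{Ner} Yu. A. Neretin,
{\it On the Dotsenko--Fateev complex twin of the Selberg integral and its extensions.} arXiv:2212.09112.

\bibitem{Opd} E. M. Opdam,
{\it Harmonic analysis for certain representations of graded Hecke algebras.} Acta Math. 175 (1995), 75--121.

\bibitem{YT} M. Yoshida, K. Takano,
{\it On a linear system of Pfaffian equations with regular singular points.} Funkcial. Ekvac. 19 (1976), 175--189.

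\end{thebibliography}

\end{document}
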